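# The BKT temperature of the diluted $2D$ $XY$ model and the conductivity of the percolation network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Berezinskii-Kosterlitz-Thouless (BKT) temperature of the $XY$ model on a square lattice with quenched non-magnetic impurities. Let $\sigma(c)$ be the conductivity of the resistor network formed by the magnetic sites, of concentration $c$. We prove that $a_0J\sigma(c)\le kT_{\rm BKT}(c)\le 4\pi J\sigma(c)$ at every concentration above the percolation threshold, with a constant $a_0>0$ independent of $c$. The transition temperature therefore vanishes at the threshold with the same law as the conductivity. The proof combines a bound on the internal resistances of near-critical clusters with a bound on the vortex partition function of the Villain model on an arbitrary graph.

## 1. Introduction

We consider planar spins on the square lattice of unit spacing, with the Hamiltonian

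$$H=-J\sum_{\langle{\bf r},{\bf r}'\rangle}c_{\bf r}c_{{\bf r}'}\cos(\theta_{\bf r}-\theta_{{\bf r}'}). \tag{1}$$

The occupation numbers $c_{\bf r}$ are independent, equal to 1 with probability $c$ and to 0 otherwise. We write $K=J/kT$ and denote the site percolation threshold by $c_*\simeq0.59$. The dilution is quenched, so the correlation function is

$$G({\bf r})=\overline{\langle\cos(\theta_{\bf 0}-\theta_{\bf r})\rangle}. \tag{2}$$

The brackets denote the infinite-volume thermal average with free boundaries, and the bar is the average over vacancies. We define $T_{\rm BKT}(c)$ as the supremum of the temperatures at which $G$ has a power-law lower bound.

Kapikranian, Berche and Holovatch [1] smeared the vacancies over the field of a vortex pair and obtained the estimate $T_{\rm BKT}(c)/T_{\rm BKT}(1)=1-2(1-c)$. It vanishes at $c=1/2$, whereas simulations [2, 3] place the end of the transition line at $c_*$. The weak dilution regime was later treated more accurately in the spin-wave approximation [4].

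For strong dilution, physical arguments have long related the $XY$ model to the network in which each bond between magnetic sites is a unit resistor [5, 6, 7]. The conductivity of this network is [8]

$$\sigma(c)=\inf_f\ \overline{\sum_{\alpha=x,y}c_{\bf 0}c_{{\bf e}_\alpha}\big(F({\bf e}_\alpha)-F({\bf 0})\big)^2},\qquad F({\bf r})=x+f({\bf r}). \tag{3}$$

Here $f({\bf r})$ is the translate to ${\bf r}=(x,y)$ of a function of finitely many occupation numbers. By density, stationary square-integrable $f$ give the same infimum. One has $\sigma(c)\le\sigma(1)=1$.

Rigorous results are recent. Dario and Garban [9] proved that $T_{\rm BKT}(c)>0$ for all $c>c_*$. With van Engelenburg [10] they extended this to the bond-diluted Villain model. Pei [11] proved that the critical curve is locally Lipschitz on $(c_*,1]$. These results do not determine the order of magnitude of $T_{\rm BKT}$ near $c_*$.

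We prove that there is an absolute constant $a_0>0$ such that

$$\boxed{\;a_0J\sigma(c)\le kT_{\rm BKT}(c)\le4\pi J\sigma(c)\quad\text{for all }c_*<c\le1.\;} \tag{4}$$

More precisely, $G({\bf r})\ge{\rm const}/|{\bf r}|$ for ${\bf r}\neq{\bf 0}$ when $kT\le a_0J\sigma$, and $G$ decays exponentially when $kT>4\pi J\sigma$. Thus (4) also holds if the transition is defined through the susceptibility or the correlation length.

Sections 2 and 3 show that $1/\sigma$ controls all resistances inside a large cluster. Section 4 turns such information into a bound on spin correlations. Section 5 completes the proof of (4).

## 2. The conductivity reduction by resistive paths

We first collect the facts needed from percolation theory. Distances are in the maximum norm, $\Lambda(n)=[-n,n]^2$, and rounding of lengths is suppressed. The letters $a$ and $C$ denote positive constants independent of $c$. Occupied paths use lattice bonds, while vacant paths may also use diagonals. Equivalently, one triangulates the lattice by putting a vacant site in each plaquette. Interfaces are drawn on this triangulation.

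Let $L=L(c)$ be the first scale at which a vacant crossing of a square has probability below a small fixed number. It is finite for $c>c_*$ and diverges at $c_*$. We assume for now that $c$ is close to $c_*$, so that $L$ is large.

The Russo-Seymour-Welsh (RSW) estimates state that, at scales up to $L$, a rectangle of fixed shape has a lengthwise crossing of either prescribed type with probability at least $a$. At scale $n$ the occupied crossing probability tends to 1 as $n/L\to\infty$, uniformly in $c$ [12].

An arm is a path of one type from distance $m$ to distance $n\le L$. For some $0<\gamma<1/4$,

$$\pi_1\le C(m/n)^{2\gamma},\qquad \pi_3^+\le C(m/n)^{1+\gamma},\qquad \pi_6\le C(m/n)^{2+\gamma}. \tag{5}$$

Here $\pi_1$ is the probability of one occupied arm. The probability $\pi_3^+$ refers to three disjoint arms in a half-plane, not all of one type. The probability $\pi_6$ refers to two pairs of disjoint occupied arms separated by two vacant arms. The last two bounds follow by Reimer's inequality from the universal exponents 1 (two arms in a half-plane) and 2 (five arms), whose derivation needs only RSW [12, 13].

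We also use the Harris and BK inequalities [14], and the following gluing inequality [12]. Let $I,I'$ be increasing events and $D,D'$ decreasing events. Suppose that the support of $I'$ avoids those of $D$ and $D'$, and that the support of $D'$ avoids that of $I$. Then

$$P(I\cap D\cap I'\cap D')\ge P(I\cap D)P(I')P(D'). \tag{6}$$

Finally, the conductance of a family $\mathcal F$ of occupied paths is

$$\mathcal C(\mathcal F)=\min\Big\{\sum_eh_e^2:\ h_e\ge0,\ \sum_{e\in\lambda}h_e\ge1\ \text{for all }\lambda\in\mathcal F\Big\}. \tag{7}$$

For the family of all paths between two sets this is the electrical conductance [15]. It is subadditive in $\mathcal F$. If every path of $\mathcal F$ contains a path of $\mathcal F'$, then $\mathcal C(\mathcal F)\le\mathcal C(\mathcal F')$.

Consider the cross formed by the rectangles

$$W_h=[-4\ell,4\ell]\times[-2\ell,2\ell],\qquad W_v=[-2\ell,2\ell]\times[-4\ell,4\ell].$$

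We say that it contains a *resistor of strength* $\rho$ if $W_h$ has an occupied left-right crossing, while the occupied left-right crossings of $W_v$ have conductance at most $1/\rho$. We will show that the current cannot avoid resistors, even rare ones. Precisely, for every $b>0$ there are $\ell_0$, $M$ and $C$ such that, for $\ell_0\le\ell\le L/5M$,

$$P(\text{resistor of strength }\rho)\ge b\quad\Longrightarrow\quad\sigma\le C(\ell/L)^\gamma/\rho. \tag{8}$$

The main step is to show that, for any $\varepsilon>0$, large enough $M$ and $\ell_0$, and $n=M\ell$,

$$P\big(\text{the conductance from }\Lambda(n)\text{ to }\partial\Lambda(4n)\text{ exceeds }CM^2/\rho\big)\le\varepsilon. \tag{9}$$

In the spirit of Aizenman and Grimmett [16], we introduce an auxiliary parameter. Tile the plane with blocks of side $10\ell$, each with a cross at its centre, and mark the blocks independently with probability $s$. A block is *forbidden* if it is marked and its $W_v$ has conductance at most $1/\rho$. An occupied walk is *allowed* if it contains no left-right crossing of the $W_v$ of a forbidden block.

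Put $m_j=5\cdot3^j\ell$. Define $j_*$ by $3^{j_*}=M^\vartheta$, with a small $\vartheta$ to be chosen, and let $d=2m_{j_*}$. For $0\le i\le n/d$, let $A_i$ be the event that an allowed walk joins $\Lambda(n+id)$ to $\partial\Lambda(4n-id)$. These events increase with $i$ and with the occupation numbers, and they decrease with the marks.

If $A_0$ fails, every occupied crossing of the annulus traverses one of at most $CM^2$ rectangles of conductance at most $1/\rho$. So (9) follows if $P_s(A_0)\le\varepsilon$ for some $s$.

We use the OSSS inequality [17]. The variance of an indicator on a product space is at most the sum, over coordinates, of the probability that an algorithm determining the indicator reads the coordinate, times the probability that resampling the coordinate changes the indicator.

Apply it to $A_i$. Each block meeting the annulus of $A_{i+1}$ is one coordinate, and we call these blocks inner. All other blocks together form one more coordinate. Resampling the latter leaves $A_{i+1}$ unchanged, so it changes $A_i$ with probability at most $2P_s(A_{i+1}\setminus A_i)$.

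As in [18], the algorithm explores the occupied clusters meeting $\partial\Lambda(t)$, with $t$ uniform in $[2n,3n]$. By (5) it reads a given inner block with probability at most $CM^{-2\gamma}$. A vacant circuit in $\Lambda(3n)\setminus\Lambda(2n)$ excludes $A_i$, so $P_s(A_i)\le1-a$.

Let $\Pi_j(B)$ be the event that $A_i$ can be altered by changing the sites and marks in the box $\Lambda_B(m_j)$ centred on a block $B$. It depends only on the exterior of that box. We have obtained

$$aP_s(A_0)\le2P_s(A_{i+1}\setminus A_i)+CM^{-2\gamma}\sum_{B\ {\rm inner}}P_s(\Pi_2(B)). \tag{10}$$

To bound the sum we use Kesten's separation argument [12], with interfaces as in [19]. In the annulus $\Lambda_B(m_{j+1})\setminus\Lambda_B(m_j)$, reveal the outer boundary. Follow every interface starting there until it returns or reaches the inner box. Call the annulus *regular* if it contains no mark and the tips of the interfaces reaching the inner box are at least $\eta m_j$ apart.

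A tip within $\zeta m_j$ of a corner produces one occupied arm. Two close tips elsewhere produce three arms in a half-plane. For $s\le M^{-\gamma}$ the annulus is therefore irregular with probability at most

$$C\zeta^{2\gamma}+C\eta^{-1}(\eta/\zeta)^{1+\gamma}+M^{2\vartheta-\gamma}.$$

If $2\vartheta<\gamma$, this can be made smaller than any prescribed $\eta'$ by choosing $\zeta$, then $\eta$, then $M$. The event $\Pi_{j+1}$ contains $\Pi_j$ and is independent of the annulus. Hence, for $2\le j<j_*$,

$$P_s(\Pi_j)\le P_s(\Pi_j,\ \text{regular})+\eta'P_s(\Pi_{j+1}). \tag{11}$$

Suppose that $\Pi_j$ holds and the annulus is regular. Let $U$ be the unexplored component containing the inner box. It is bounded by connected arcs, alternately occupied and vacant, which meet at the tips.

By monotonicity, $A_i$ fails when $U$ is vacant and holds when $U$ is occupied and unmarked. In the latter case take an allowed crossing, and let $\alpha,\alpha'$ be the first and last occupied arcs that it meets. They are distinct, since otherwise the walk could follow $\alpha$ and avoid $U$. We condition on the exploration, the sites outside $U$ and the marks outside the inner box. These determine the properties just listed.

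We now fill $U$ from an independent configuration, on which we impose the following requirements.

1. Each tip is surrounded, at distance of order $\eta m_j/10$, by a circuit of the same type as the arc starting there counterclockwise. A piece of this circuit cuts the tip off from the centre in $U$ and ends on that arc. A path of that type leading inwards from near the tip is thus attached to the arc.
2. Along corridors, the paths from $\alpha$ and $\alpha'$ are joined to vertical crossings of the two ends $|x|\ge3\ell$ of the $W_h$ of $B$.
3. The arcs $\alpha,\alpha'$ divide the vacant arcs into two groups. Along corridors disjoint from the occupied ones, each group is joined to a vacant horizontal crossing of one end $|y|\ge3\ell$ of $W_v$.
4. The cross of $B$ contains a resistor, and no other block of the inner box is marked.

The corridors can be brought onto the four half-axes outside $\Lambda_B(m_j/2)$, at a cost depending only on $\eta$. Each further factor 3 in scale costs an absolute constant. By RSW and (6), all the requirements hold with probability at least $a(\eta)\,b\,3^{-C_1j}$, where $C_1\ge2$ does not depend on $\eta$.

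In the resulting configuration, the only distinct occupied arcs connected through $U$ are $\alpha$ and $\alpha'$, and every connection between them crosses $W_v$. If $B$ is unmarked, $A_i$ holds. If $B$ is marked, each passage of an allowed walk through $U$ returns to the arc where it began, and can be replaced by a walk along that arc. Then $A_i$ fails. Consequently

$$P_s(\Pi_j,\ \text{regular})\le C(\eta,b)\,3^{C_1j}\,P_s(\text{the mark of }B\text{ is pivotal for }A_i). \tag{12}$$

Choose $\vartheta=\gamma/2C_1$, and then $\eta'=3^{-2/\vartheta}$, so that $\eta'^{\,j_*}=M^{-2}$. Iterating (11), and using (12) and Russo's formula, we get

$$\sum_{B\ {\rm inner}}P_s(\Pi_2(B))\le-CM^{\gamma/2}\frac{d}{ds}P_s(A_i)+C.$$

Insert this in (10) and average over $i$ and over $s\in[0,M^{-\gamma}]$. The events $A_{i+1}\setminus A_i$ are disjoint, so at $s=M^{-\gamma}$

$$P_s(A_0)\le C\big(M^{\vartheta-1}+M^{-\gamma/2}\big).$$

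This proves (9).

It remains to construct a trial potential for (3). Suppose that the annulus in (9) has conductance at most $g$ with probability at least $1-\varepsilon$. For ${\bf z}\in n\mathbb Z^2$, let $\psi_{\bf z}$ be a potential of minimal energy with values in $[0,1]$, equal to 1 on ${\bf z}+\Lambda(n)$ and to 0 at distance $4n$ or more from ${\bf z}$. Call ${\bf z}$ bad if this energy exceeds $g$.

Link two centres if both are within $10n$ of the same bad centre. Badness has finite range of dependence. For a small absolute $\varepsilon$, a Peierls argument therefore shows that the diameters of the linked classes, in units of $n$, have exponential tails. Let $\xi_{\bf z}$ be the smallest abscissa in the class of ${\bf z}$, and put

$$F=\sum_{\bf z}\xi_{\bf z}\psi_{\bf z}\Big/\sum_{\bf z}\psi_{\bf z}.$$

The denominator is at least 1. On a bond touching the support of a bad $\psi_{\bf z}$, all contributing $\xi$'s coincide and $F$ is constant. So the energy of $F$ in a cell of side $n$ is at most $Cg\Delta^2$, where $\Delta$ is the spread of the contributing $\xi$'s. Moreover $\overline{\Delta^4}\le Cn^4$.

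On every cluster of diameter less than $L$, replace $F$ by the smallest abscissa of the cluster. A cell now contributes only if it meets a larger cluster, which has probability at most $C(n/L)^{2\gamma}$. Averaging over the $n^2$ positions of the grid makes $F-x$ stationary without increasing the mean energy. The Cauchy-Schwarz inequality gives

$$\sigma\le Cg\,(n/L)^\gamma. \tag{13}$$

With (9), this proves (8). The trivial choice $n=1$, $g=C$ also gives

$$\sigma\le CL^{-\gamma}. \tag{14}$$

## 3. The resistance of near-critical clusters

For critical percolation on the triangular lattice, resistances inside clusters have recently been controlled using conformal invariance [20], building on [21]. We need an estimate on the square lattice, away from $c_*$ and in terms of $\sigma$. We derive it from (8).

Let $Q$ be a square whose side $m$ is a power of 2. Call a cluster of the configuration restricted to $Q$ *large* if its diameter is at least $m/2$. By RSW and BK, the number of large clusters has a geometric tail. The effective resistance $R(u,v)$ within a cluster is a metric. Define

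$$X(Q)=\sum_{\text{large clusters}}\max_{u,v}R(u,v),\qquad x_p(m)=\Big(\overline{X(Q)^p}\Big)^{1/p},$$

and fix an integer $p\ge4/\gamma$.

For a dyadic $m'$ with $2\le m'\le m$, cover $Q$ by its subsquares $Q'$ of side $m'$ with corners on the grid of spacing $m'/2$. A connected subset of a large cluster, of diameter at most $m'/2$, can be enlarged within the cluster to diameter exactly $m'/2$. It then lies in a large cluster of some $Q'$. By Rayleigh monotonicity, its resistance diameter is at most $X^*(m')=\max_{Q'}X(Q')$. Every bond of the cluster is covered in this way, so

$$X(Q)\le\sum_{Q'}X(Q'),\qquad \overline{X^*(m')}\le(2m/m')^{2/p}\,x_p(m'). \tag{15}$$

Let $m$ maximize $m^{-\gamma}x_p(m)$ over the dyadic scales $2\le m\le L/5M$, and put $\rho_0=x_p(m)$. Here $M$ is the constant of (8) for a number $b$ found below, which will not depend on $M$. We claim that

$$\rho_0\le C(m/L)^\gamma/\sigma. \tag{16}$$

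For $m$ below any fixed constant this follows from (14). We may thus assume that all lengths used below are large.

Put $\ell=m/M_0$, with $M_0$ a power of 2. The subsquares of side $\ell$ split into nine families of disjoint squares. For independent $Y_i\ge0$, Rosenthal's inequality [22] states that $\overline{(\sum Y_i)^p}\le C_p[(\sum\overline{Y_i})^p+\sum\overline{Y_i^p}]$. With (15) it gives

$$\rho_0^p\le C\big[(M_0^2x_1(\ell))^p+M_0^2x_p(\ell)^p\big].$$

Maximality gives $x_p(\ell)\le M_0^{-\gamma}\rho_0$. For a large fixed $M_0$, the second term is absorbed by the left side, and $x_1(\ell)\ge a\rho_0$.

From now on $Q$ is the square of side $\ell$ at the centre of the cross. We apply the Paley-Zygmund inequality and the tail bound on the number of large clusters. There are absolute constants $a,a_1$ such that, with probability at least $2a_1$, some large cluster of $Q$ has resistance diameter at least $\rho_1=a\rho_0$. We will turn this cluster into a resistor.

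Measure lengths in units of $\ell$, and call the distance to $\partial Q$ the depth. We choose absolute constants $1\gg\delta_1\gg\dots\gg\delta_6$ and $N_0$ so that the following properties hold together with probability at least $1-a_1$.

(i) *Connected subsets of large clusters with diameter at most $\delta_1$ have resistance diameter at most $\rho_1/10$.* Indeed, (15) and maximality give $\overline{X^*(\delta\ell)}\le C\delta^{\gamma/2}\rho_0$.

(ii) *Every occupied path in $Q$ of diameter at least $\delta_1$ has horizontal extent at least $\delta_2$ and reaches depth $\delta_2$.* Otherwise it crosses lengthwise one of $C\delta_2^{-2}$ rectangles of size $\delta_1/4$ by $2\delta_2$. Each such crossing has probability at most $e^{-a\delta_1/\delta_2}$.

(iii) *Two sites of depth at least $\delta_2$ that are connected in $Q$ are connected at depth at least $\delta_3$.* Otherwise a vacant crosscut of the shrunken square separates them, and its diameter is at least $\delta_2/2$. The occupied connection must pass within $2\delta_3$ of one of its ends. This gives three arms in a half-plane, with total probability at most $C\delta_3^{-1}(\delta_3/\delta_2)^{1+\gamma}$.

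(iv) *No self-avoiding occupied path in $Q$ contains more than $N_0$ bond-disjoint pieces of diameter at least $\delta_2$.* This follows from RSW and BK. We set $\rho_2=\rho_1/3N_0$ and also require (i) with $\delta_4$ and $\rho_2/100$ in place of $\delta_1$ and $\rho_1/10$.

(v) *For $(\delta,\delta')=(\delta_4,\delta_5)$ and $(\delta_5,\delta_6)$, two sites of $Q$ within $2\delta'$ of each other, each with two disjoint occupied arms of length $\delta/2$, are connected within distance $\delta/4$.* Otherwise two vacant arms separate their local clusters. By (5) this has total probability at most $C\delta'^{-2}(\delta'/\delta)^{2+\gamma}$.

With probability at least $a_1$, these properties hold and a large cluster contains two sites at resistance at least $\rho_1$. By (i) and (ii) we can move both sites to depth $\delta_2$, losing at most $\rho_1/5$. By (iii) they are then joined by a self-avoiding path of depth at least $\delta_3$. Remove from each end a piece of diameter $\delta_1$. The ends of the remaining path are at resistance at least $3\rho_1/5$, and each of its sites has two disjoint arms of length $\delta_1/2$.

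We cut this path as Hammersley and Welsh do [23]. A *bridge* is a path whose ends are a leftmost and a rightmost point of it. Take first a bridge between the two horizontal extremes. Each remaining part starts at one of its own extremes. Cut it at its last visit to the opposite extreme, and repeat until the horizontal extent falls below $\delta_2$.

By (i) and (ii), the two final remainders account for at most $\rho_1/5$. By (iv), some bridge $\lambda_0$ of horizontal extent at least $\delta_2$ has a left end $u$ and a right end $v$ with $R(u,v)\ge\rho_2$.

Divide the plane into cells of side $\delta_6$. Let $S$ be the union of the cells met by $\lambda_0$, and let $S^+$ also include their eight neighbours. The two *ports* are the $5\times5$ groups of cells centred on the cells of $u$ and $v$. Let $\mathcal F$ consist of the occupied paths in $S^+$ that join the ports and meet them only at their ends.

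For $\lambda\in\mathcal F$, let $u'$ be its first site at distance $\delta_5$ from $u$. This site is within $2\delta_6$ of some $u''\in\lambda_0$. Apply (v) to $u',u''$ and then to $u'',u$. It places $u'$ and $u$ in a connected set of diameter at most $\delta_4$, so $R(u,u')\le\rho_2/100$. Likewise $\lambda$ contains a site $v'$ with $R(v,v')\le\rho_2/100$.

There is a potential of unit energy on the cluster whose drop from $u$ to $v$ is at least $\sqrt{\rho_2}$. Its drop between any two sites is at most the square root of their resistance. Its drop from $u'$ to $v'$ is thus at least $0.8\sqrt{\rho_2}$, and (7) gives $\mathcal C(\mathcal F)\le2/\rho_2$.

There are boundedly many choices of $S$ and of the two end cells. For one deterministic choice, the events

$$I=\{\text{an occupied path in }S\text{ joins the end cells}\},\qquad D=\{\mathcal C(\mathcal F)\le2/\rho_2\}$$

therefore satisfy $P(I\cap D)\ge a$.

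Let $I'$ require an occupied circuit in the ring of eight cells around each end cell. Let it also require occupied crossings of two rows of cells, one from the left side of $W_h$ to the cell of $u$, the other from the cell of $v$ to the right side. Because $\lambda_0$ is a bridge, these rows and their neighbouring cells touch $S^+$ only inside the ports.

Let $D'$ require a vacant circuit in the ring around every cell of $W_v$ whose $3\times3$ group avoids $S$ and the support of $I'$. The support conditions of (6) hold. Hence all four events occur with probability at least some absolute $b>0$.

On $I\cap I'$ the rectangle $W_h$ is crossed. On $D'$, an occupied crossing of $W_v$ is confined to $S^+$, the ports and the neighbourhoods of the two rows. It therefore contains a path of $\mathcal F$. So the cross contains a resistor of strength $\rho_2/2\ge a\rho_0$, and (8) proves (16).

By the choice of the maximizing scale, we conclude that

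$$x_p(m)\le C\,\frac{(m/L)^\gamma}{\sigma(c)} \tag{17}$$

for all dyadic $m\le L/5M$. By (15), the bound extends to $m$ up to any fixed multiple of $L$.

## 4. The Villain model on a finite cluster

A small resistance controls spin waves, but vortices can still form in the holes of a cluster. We now bound their total weight.

Let $\mathcal G$ be any finite connected graph, with a root $o$ at which $\theta_o=0$. The Villain model with variances $t_e$ gives the bond $e$ the weight

$$P_{t_e}(\theta)=\frac1{\sqrt{2\pi t_e}}\sum_{m\in\mathbb Z}e^{-(\theta-2\pi m)^2/2t_e}=\frac1{2\pi}\sum_{n\in\mathbb Z}e^{-t_en^2/2+in\theta}.$$

A vortex configuration $q$ is a set of integers $m_e$ modulo integer gradients. Completing the square [24] gives $\theta=\varphi+\theta_q$ modulo $2\pi$. Here $\varphi$ is the Gaussian free field with resistances $t_e$. The configuration $q$ is independent of $\varphi$ and has weight $e^{-E(q)/2}$, where

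$$E(q)=\min_\theta\sum_e(\nabla_e\theta-2\pi m_e)^2/t_e$$

and $\theta_q$ is the real-valued minimizer.

Replace each bond by a wire of length $t_e$. Interpolating the increments $\nabla_e\theta_q-2\pi m_e$ linearly gives a complex field $\Phi_q$ of modulus 1, with $\Phi_q(o)=1$ and $\int|\Phi_q'|^2=E(q)$. Its winding numbers around the cycles determine $q$.

Extend $\varphi$ to the wires by Brownian bridges [25], and let $h=\varphi_1+i\varphi_2$ consist of two independent copies. On the event $\sup|1+h-\Phi_q|<1$, the field $1+h$ has no zero and has the same winding numbers as $\Phi_q$. These events are therefore disjoint for different $q$.

Each of them is a translate of the symmetric event $\sup|h|<1$. By the Cameron-Martin formula and Jensen's inequality, its probability is at least $e^{-E(q)/2}P(\sup|h|<1)$. Summing over $q$ gives

$$\sum_qe^{-E(q)/2}\le\frac1{P(\sup|h|<1)}. \tag{18}$$

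This packing of Gaussian translates is the device used to prove the dual Sudakov inequality [26].

Let $\mu(\mathcal G)$ be the expectation of $\sup|\varphi|$ over the wires when all $t_e=1$. If all $t_e\le\tau$, the field with $t_e=\tau$ is the sum of $\varphi$ and an independent centred Gaussian field. So the expected supremum is at most $\sqrt\tau\,\mu$, and (18) gives $P(q\ne0)\le2\sqrt\tau\,\mu$. Since $1-\cos x\le|x|$, any two sites satisfy

$$1-\langle\cos(\theta_u-\theta_v)\rangle_{\rm Vill}\le6\sqrt\tau\,\mu(\mathcal G). \tag{19}$$

To pass to the $XY$ model we use the Hartman-Watson representation [27], as in [28]. There is a probability measure $\nu_K$ on $(0,\infty)$ such that

$$\frac{e^{K\cos\theta}}{2\pi I_0(K)}=\int P_t(\theta)\,d\nu_K(t). \tag{20}$$

The $XY$ model is thus a mixture of Villain models, with the variances distributed proportionally to $Z(t)\prod_ed\nu_K(t_e)$. The Fourier series of $P_t$ shows that the partition function $Z(t)$ is non-increasing in each $t_e$. Hence $t_e>\tau$ has probability at most $\nu_K(t>\tau)$.

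For $t>\tau$ we have $P_t(\pi)\ge\min P_\tau\ge(2\pi\tau)^{-1/2}e^{-\pi^2/2\tau}$. At $\theta=\pi$ and $K\ge1$, the left side of (20) is at most $C\sqrt K\,e^{-2K}$. Taking $\tau=5/K$ gives $\nu_K(t>\tau)\le Ce^{-K}$.

Write $w_n=\langle\cos n(\theta_u-\theta_v)\rangle$ for the $XY$ model on $\mathcal G$, and let $|\mathcal G|$ be the number of bonds. Then (19) yields

$$1-w_1\le C\Big(\frac{\mu(\mathcal G)}{\sqrt K}+|\mathcal G|\,e^{-K}\Big). \tag{21}$$

A different lower bound on general graphs, based on effective resistances, is given in [29].

We next show that a cluster with $w_1$ close to 1 can be replaced by a single Villain bond. For a current $j$ on $\mathcal G$, let $\Theta(j)$ be the sum of $\exp[-\frac12\sum_et_e(j_e+j'_e)^2]$ over all divergence-free integer currents $j'$. The inequality of Regev and Stephens-Davidowitz [30] states that

$$\Theta(j_1)^2\Theta(j_2)^2\le\Theta(0)^2\,\Theta(j_1+j_2)\,\Theta(j_1-j_2).$$

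In the Villain model $w_n=\Theta(nj)/\Theta(0)$, where $j$ is a unit current along a path from $u$ to $v$. So $w_{n+1}w_{n-1}\ge w_n^2w_1^2$, and by induction

$$w_n\ge w_1^{\,n^2}. \tag{22}$$

By (20) and Jensen's inequality, (22) also holds for the $XY$ model.

Integrating out all spins except $u$ and $v$ leaves a weight proportional to $w(\theta)=(2\pi)^{-1}\sum_nw_ne^{in\theta}$. Given $\tau_0>0$, define

$$\kappa(\theta)=\frac1{2\pi}\sum_n\frac{e^{-\tau_0n^2/2}}{w_n}\,e^{in\theta}.$$

By (22), $\kappa$ tends uniformly to the strictly positive function $P_{\tau_0}$ as $w_1\to1$, at a rate independent of $\mathcal G$. So there is $\varepsilon_0=\varepsilon_0(\tau_0)>0$ such that

$$w_1\ge1-\varepsilon_0\quad\Longrightarrow\quad P_{\tau_0}(\theta)=\int_{-\pi}^{\pi}w(\theta-\phi)\,\kappa(\phi)\,d\phi\quad\text{with }\kappa\ge0. \tag{23}$$

Consider a finite network of such clusters, joined only at their terminals $u,v$. By (23), the Villain model on the terminals is a positive mixture of $XY$ models on the network with phase shifts on some bonds. The inequality of Messager, Miracle-Solé and Pfister [31] says that phase shifts cannot increase $\langle\cos(\theta_u-\theta_v)\rangle$. Hence the $XY$ correlations between terminals are at least those of the Villain model with variance $\tau_0$.

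## 5. The critical temperature and the conductivity

We begin with the lower bound in (4). By [10] (Theorem 1.2 and the remark following it), there is a $\tau_0$ with the following property. The Villain model of variance $\tau_0$ on bond percolation of density $3/4$ has averaged correlation at least $a/|{\bf z}|$ between ${\bf 0}$ and ${\bf z}\neq{\bf 0}$. We fix this $\tau_0$ and the corresponding $\varepsilon_0$. We coarse-grain as in [9], with whole clusters as the links.

Let $N$ be a power of 2 between $C_2L$ and $2C_2L$, where $C_2$ is a large constant. For ${\bf z}\in\mathbb Z^2$, choose by a fixed local rule a terminal $o_{\bf z}$ on an occupied circuit around $N{\bf z}$ in the annulus of radii $N/8$ and $N/4$. If there is no such circuit, put $o_{\bf z}=N{\bf z}$.

To each coarse bond $e=\langle{\bf z},{\bf z}'\rangle$ attach the square $Q_e$ of side $2N$ centred at its midpoint. By RSW, its two terminals belong to one large cluster $\mathcal G_e$ of $Q_e$, with probability as close to 1 as we wish.

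We estimate $\mu(\mathcal G_e)$ by chaining [26]. At level $j$, cover $\mathcal G_e$ by large clusters of the subsquares of side $2^{1-j}N$. The last level consists of single sites. The number $n_j$ of pieces satisfies $\overline{n_j}\le C4^j$. By (15) and (17), their largest resistance diameter $Y_j$ satisfies

$$\overline{Y_j}\le C2^{-\gamma j/2}/\sigma.$$

Choose one site in each piece. For intersecting pieces of levels $j$ and $j+1$, the difference of $\varphi$ between the chosen sites has variance at most $Y_j+Y_{j+1}$. The elementary bound on the maximum of finitely many Gaussian variables gives

$$\mu(\mathcal G_e)\le C\sum_j\big[(Y_j+Y_{j+1})\ln(2+n_jn_{j+1})\big]^{1/2}+C\sqrt{\ln N},$$

where the last term accounts for the Brownian bridges. Set $\mu=0$ when $\mathcal G_e$ does not exist. The Cauchy-Schwarz and Jensen inequalities, together with (14), give

$$\overline{\mu(\mathcal G_e)}\le C/\sqrt\sigma. \tag{24}$$

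Call $e$ open if $\mathcal G_e$ exists and its $XY$ model with coupling $K/18$ has $w_1\ge1-\varepsilon_0$ between the terminals. Suppose that $K\ge1/(a_0\sigma)$. By (14), $K\ge L^\gamma/(Ca_0)$, so the second term of (21) is uniformly small for small $a_0$. By (24), the first term is small with high probability.

Thus, for $C_2$ large and then $a_0$ small, $e$ is open with probability arbitrarily close to 1, uniformly in $c$. The open bonds have a fixed finite range of dependence. By the theorem of Liggett, Schonmann and Stacey [32], they dominate independent bond percolation of density $3/4$.

Take disjoint copies of the open clusters, with coupling $K/18$, and join them at their terminals. Each lattice bond lies in at most 18 squares $Q_e$. The model (1) is recovered by identifying the copies of each site and increasing couplings. By Ginibre's inequality [33], both operations increase correlations. Section 4, and the monotonicity of Villain correlations in the set of bonds [10], now give

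$$\overline{\langle\cos(\theta_{o_{\bf 0}}-\theta_{o_{\bf z}})\rangle}\ge a/|{\bf z}|. \tag{25}$$

The left side is at most the sum of $G$ over all possible positions of the two terminals. Hence $G({\bf r})\ge{\rm const}/|{\bf z}|$ for some ${\bf r}$ within $N/2$ of $N{\bf z}$. The $XY$ correlations are supermultiplicative [34] and increase with the occupation numbers, so the Harris inequality gives $G({\bf r}+{\bf r}')\ge G({\bf r})G({\bf r}')$. This extends the bound to all ${\bf r}\neq{\bf 0}$.

We have proved the lower bound in (4) for $c_*<c\le c_1$, with some fixed $c_1$. For $c\ge c_1$ it follows, after decreasing $a_0$, from the bound $G\ge{\rm const}/|{\bf r}|$ of [9] at $c_1$, monotonicity in $c$, and $\sigma\le1$.

We turn to the upper bound. Suppose that $4\pi K\sigma<1$, and choose $\sigma'>\sigma$ with $\chi=1/(4\pi K\sigma')>1$. Take a local $f^x$ for which the expression in (3) is less than $\sigma'$, and let $f^y$ be its rotated copy.

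Let $\Psi$ be a smooth radial function that falls from 1 to 0 strictly between the Euclidean radii 1 and 2. Choose it with $\int|\nabla\Psi|^2$ sufficiently close to the infimum $2\pi/\ln2$. Put

$$F_m({\bf r})=\Psi({\bf r}/m)+\frac1m\sum_{\alpha=x,y}(\partial_\alpha\Psi)({\bf r}/m)\,f^\alpha({\bf r}).$$

The gradient of $F_m$ is $O(1/m)$. By the law of large numbers, its energy on the occupied bonds is less than $E_0=2\pi\sigma'/\ln2$ with probability tending to 1. The mixed term disappears because $\int\partial_x\Psi\,\partial_y\Psi=0$. For large dyadic $m$ these events are independent, and the gradients of the $F_m$ have disjoint supports.

The McBryan-Spencer inequality [35] states that, for any real function $\phi$,

$$\langle\cos(\theta_{\bf 0}-\theta_u)\rangle\le\exp\Big[\phi_u-\phi_{\bf 0}+K\sum_{e\ {\rm occupied}}(\cosh\nabla_e\phi-1)\Big].$$

Take $\phi=(KE_0)^{-1}\sum F_m$, summed over the large dyadic $m\le n/2$ whose energy is less than $E_0$. Each retained scale contributes a factor at most $2^{-\chi+o(1)}$. For $u\notin\Lambda(n)$, the correlation is thus bounded by a variable that depends only on the vacancies in $\Lambda(n)$ and has mean at most $n^{-\chi+o(1)}$.

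For ${\bf r}\notin\Lambda(n)$, the Lieb-Rivasseau inequality [36, 34] gives

$$\langle\cos(\theta_{\bf 0}-\theta_{\bf r})\rangle\le\sum_u\langle\cos(\theta_{\bf 0}-\theta_u)\rangle\,\langle\cos(\theta_u-\theta_{\bf r})\rangle_{\rm out}.$$

The sum runs over the outer neighbours of $\Lambda(n)$, and "out" means that $\Lambda(n)$ is removed. The last factor is independent of the vacancies in $\Lambda(n)$, and its mean is at most $G({\bf r}-u)$. Therefore

$$G({\bf r})\le n^{1-\chi+o(1)}\max_uG({\bf r}-u). \tag{26}$$

For a large fixed $n$ the prefactor is below $1/2$, and iteration gives exponential decay. This completes the proof of (4).

Let us compare the result with earlier predictions. By (4) and (14), $T_{\rm BKT}$ tends to zero at $c_*$, where the linear estimate of [1] is still positive. Moreover,

$$\lim_{c\downarrow c_*}\frac{\ln\big(kT_{\rm BKT}(c)/J\big)}{\ln\sigma(c)}=1. \tag{27}$$

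If either quantity has a critical exponent, the other has the same one. The published numerical value of the conductivity exponent is $t\simeq1.31$ [37].

A bound free of numerical input follows from Coniglio's observation that pivotal connections lie in series [5]. The mean number of occupied pivotal sites for crossing a square of side comparable to $L$ is of order $1/(c-c_*)$ [12]. Consecutive ones are at resistance at least $1/4$. Hence (17) gives $\sigma\le C(c-c_*)$, and so $kT_{\rm BKT}\le CJ(c-c_*)$. This excludes the law $(c-c_*)^{5/36}$ tentatively suggested in [2].

## 6. Conclusions

We have proved that the BKT temperature of the site-diluted $XY$ model equals $J\sigma(c)/k$ up to absolute constant factors, over the whole range $c_*<c\le1$. This fixes the order of magnitude of the transition line down to the percolation threshold, and confirms in this form the relation to resistor networks expected on physical grounds [5, 6, 7].

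Two facts are responsible. Any resistive structure that occurs with positive probability below the percolation length limits the macroscopic current, which gives (17). Vortices on a finite graph are rare as soon as the spin-wave field is uniformly small, which is the content of (18).

We do not claim that the constants in (4) are sharp, and $a_0$ is not computed. The slope of the transition line at $c=1$, the existence of the conductivity exponent, and the convergence of $kT_{\rm BKT}/J\sigma$ at $c_*$ are not settled here.
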